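\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bO}{{\mathbb O}}
\newcommand{\nn}{{\mathrm n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tri}{\mathfrak{tri}}
\DeclareMathOperator{\frso}{\mathfrak{so}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Triality and the Hurwitz problem on sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The four remaining values in Adem's conjecture on products of sums
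of squares, among them the value $32$ for sixteen squares, are shown
to fail over the complex numbers and over every field of odd
characteristic. Triality gives formulas of size $[13,13,22]$ and, in
characteristic $3$, of size $[25,25,53]$. No graded formula like the
latter exists in characteristic $0$ or $p>3$.
\end{abstract}

\maketitle


\section{Introduction}

A \emph{sums of squares formula of size $[r,s,n]$} over a field $k$
of characteristic $\ne 2$ is a polynomial identity
\[
(x_1^2+\cdots+x_r^2)(y_1^2+\cdots+y_s^2)=z_1^2+\cdots+z_n^2,
\]
where the $z_l$'s are bilinear forms in $x$ and $y$ with
coefficients in $k$. The problem of finding the least such $n$,
denoted by $r*_ks$, was posed by Hurwitz in 1898 (see \cite{Sha00}).
In 1975, Adem \cite[Problem (8.6)]{Ade75} conjectured that the first
undetermined diagonal values are
\begin{equation}\label{eq:Adem}
r*r=\begin{cases}
26&\text{for $r=11,12$,}\\
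28&\text{for $r=13$,}\\
32&\text{for $r=14,15,16$.}
\end{cases}
\end{equation}
The case $r=16$ is the sixteen squares problem. Yiu \cite{Yiu90}
proved that $32$ is the right answer if the coefficients are
required to be integers.

Over general fields the situation is different. Zhang and Zhu
\cite{ZZ26} have recently found a formula of size $[12,12,18]$ over
any field containing $\sqrt{-1}$, a size which is impossible over
$\bR$. This disproves Shapiro's conjecture that $r*_ks$ does not
depend on $k$ (\cite[Conjecture 14.22]{Sha00}), and shows that
\eqref{eq:Adem} fails over these fields for $r=11$ and $12$. The
cases $13\leq r\leq 16$ are not covered by their result. Neither are
they decided by the asymptotic bounds $r*_\bC r=O(r^{1.62})$ in
\cite{Hru24} and $r*_\bC r\leq r^{\sqrt2+o(1)}$ in \cite[Theorem
35]{ETH26}.

The role of the characteristic is less understood. The Hopf
condition and its refinements in \cite{DI07,DI08} are the same in
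any characteristic $\ne2$. Lynn \cite{Lyn18} proved that, for a
given size, algebraically closed fields of characteristic $0$ and
$p$ behave alike for all but finitely many primes $p$. No size with
an exceptional odd prime seems to be known.

Here it will be proved that \emph{every one of the values in
\eqref{eq:Adem} is too large} as soon as $-1$ is a sum of two
squares in $k$, and hence over $\bC$ and over any field of odd
characteristic. In particular, $16*_k16\leq 31$ over all these
fields. For $r=13$ the predicted $28$ drops to $22$ if
$\sqrt{-1}\in k$. The formula for sixteen squares extends the
quaternionic construction of Zhang and Zhu. The one for thirteen
squares has a different nature, as it is built on three copies of a
composition algebra. When this algebra is the algebra of octonions,
an error term appears which is a multiple of $3$, so that
\[
25*_k25\leq 53\qquad\text{for any field $k$ of characteristic $3$.}
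\]
This last formula is graded over $\bZ_2\times\bZ_2$, and it will be
shown that formulas graded in the same way need at least $60$
squares in characteristic $0$ or $p>3$. Thus the graded Hurwitz
problem over algebraically closed fields does depend on the
characteristic. The corresponding question without gradings is not
settled here, and neither is Adem's conjecture over $\bR$.

\smallskip

Section 2 collects the facts needed on compositions and composition
algebras. Sixteen squares are treated in Section 3. Section 4
contains the basic identity on three copies of a composition
algebra, together with its application to thirteen squares. Section
5 deals with octonions, triality and the graded problem. Some
comments on the relationship with Jordan algebras, and on what
remains open, are left for Section 6.


\section{Compositions and composition algebras}

In what follows, $k$ is a field of characteristic $\ne 2$, and all
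quadratic spaces are finite dimensional and regular. The bilinear
form attached to a quadratic form $q$ is normalized by
$\la x,x\ra=q(x)$.

\begin{definition}
Let $U$, $V$ and $W$ be quadratic spaces. A \emph{composition} is a
bilinear map $f:U\times V\rightarrow W$ such that
$q_W\bigl(f(x,y)\bigr)=q_U(x)q_V(y)$ for any $x\in U$ and $y\in V$.
\end{definition}

Linearizing in both variables, this condition becomes
\begin{equation}\label{eq:polar}
\la f(x,y),f(x',y')\ra+\la f(x,y'),f(x',y)\ra
 =2\la x,x'\ra\la y,y'\ra .
\end{equation}
A sums of squares formula is a composition in which the three spaces
have orthonormal bases. This is no restriction if $k$ is
algebraically closed.

Some of the identities below will be \emph{signed formulas of size
$[r,s;n_+,n_-]$}, that is, identities
\[
(x_1^2+\cdots+x_r^2)(y_1^2+\cdots+y_s^2)
 =z_1^2+\cdots+z_{n_+}^2-w_1^2-\cdots-w_{n_-}^2,
\]
for bilinear forms $z_l$ and $w_l$.

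\begin{lemma}\label{le:signs}
Assume that there is a signed formula of size $[r,s;n_+,n_-]$ over
$k$, and let $n=n_++n_-$.
\begin{enumerate}
\item[(i)] If $-1$ is a square in $k$, then $r*_ks\leq n$.
\item[(ii)] If $-1$ is a sum of two squares in $k$, then
$r*_ks\leq n+1$. If, moreover, $r$ and $n_+$ are even, then
$r*_ks\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is clear. If $-1=a^2+b^2$, then
\[
-(u^2+v^2)=(au+bv)^2+(bu-av)^2,
\]
so the negative squares can be made positive in pairs, after adding
a zero square if $n_-$ is odd. If $r$ is even, the same identity
provides a linear substitution in the $x_i$'s which changes the sign
of $\sum x_i^2$. Performing it and multiplying by $-1$ gives a
signed formula of size $[r,s;n_-,n_+]$. For $n_+$ even, no zero
square is needed for this new formula.
\end{proof}

Note that $-1$ is a sum of two squares in any finite field, so that
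(ii) applies to every field of odd characteristic.

\smallskip

Let $C$ be a Hurwitz algebra, that is, a unital composition algebra,
with norm $\nn$ and standard involution
$\bar a=2\la a,1\ra1-a$. Write $\re a=\la a,1\ra$ and
$\im a=a-(\re a)1$. Then $\la a,b\ra=\re(a\bar b)=\re(\bar ba)$ and
\begin{equation}\label{eq:im}
\nn\bigl(\im(a\bar b)\bigr)=\nn\bigl(\im(\bar ba)\bigr)
 =\nn(a)\nn(b)-\la a,b\ra^2 .
\end{equation}
The symbols $\bH$ and $\bO$ will stand for the algebras over $k$
with the multiplication tables of Hamilton's quaternions and
Cayley's octonions. Their norms are the sums of $4$ and $8$ squares.

The para-Hurwitz product $a\bullet b=\bar a\bar b$ satisfies (see
\cite[\S 34]{KMRT})
\begin{equation}\label{eq:para}
\begin{gathered}
\nn(a\bullet b)=\nn(a)\nn(b),\qquad
\la a\bullet b,c\ra=\la a,b\bullet c\ra,\\
(a\bullet b)\bullet c+(c\bullet b)\bullet a=2\la a,c\ra b
 =a\bullet(b\bullet c)+c\bullet(b\bullet a),
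\end{gathered}
\end{equation}
for any $a,b,c\in C$. In particular, the trilinear form
$\varphi(a,b,c)=\la a\bullet b,c\ra$ is invariant under cyclic
permutations.

The exterior square $\Lambda^2C$ will be identified with the
orthogonal Lie algebra $\frso(C)$ by means of
$(a\wedge b)(c)=\la a,c\ra b-\la b,c\ra a$. It is endowed with the
invariant quadratic form $N(\omega)=-\frac12\tr(\omega^2)$, whose
bilinear form satisfies
\begin{equation}\label{eq:N}
\la\omega,c\wedge d\ra=\la\omega(c),d\ra,\qquad
\la a\wedge b,c\wedge d\ra=\la a,c\ra\la b,d\ra-\la a,d\ra\la b,c\ra .
\end{equation}

By \eqref{eq:para}, the expression
$\la a\bullet d,b\bullet c\ra-\la a,b\ra\la c,d\ra$ vanishes for
$a=b$, and also for $c=d$. Hence there is a bilinear form $P$ on
$\Lambda^2C$, not symmetric in general, such that
\begin{equation}\label{eq:P}
P(a\wedge b,c\wedge d)
 =\la a\bullet d,b\bullet c\ra-\la a,b\ra\la c,d\ra .
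\end{equation}


\section{Sixteen squares}

Given $x=(x_1,\ldots,x_m)$ and $y=(y_1,\ldots,y_m)$ in $\bH^m$,
consider the bilinear expressions
\[
z_{ij}=x_i\bar y_j+y_i\bar x_j,\qquad
d_i=\la x_i,y_i\ra,\qquad
v_i=\im(\bar y_ix_i),
\]
and the quadratic form
\[
Q_m(d_1,\ldots,d_m)=\sum_id_i^2-2\sum_{i<j}d_id_j .
\]

\begin{lemma}\label{le:hermitian}
For any $x,y\in\bH^m$,
\[
\Bigl(\sum_i\nn(x_i)\Bigr)\Bigl(\sum_i\nn(y_i)\Bigr)
 =\sum_{i<j}\nn(z_{ij})+\nn\Bigl(\sum_iv_i\Bigr)+Q_m(d_1,\ldots,d_m).
\]
\end{lemma}

\begin{proof}
Since $\bH$ is associative, $\re(ab)=\re(ba)$ and
$\bar y_ix_i=d_i1+v_i$,
\[
\la x_i\bar y_j,y_i\bar x_j\ra=\re(x_i\bar y_jx_j\bar y_i)
 =\re\bigl((\bar y_ix_i)(\bar y_jx_j)\bigr)=d_id_j-\la v_i,v_j\ra .
\]
Therefore,
\[
\sum_{i<j}\nn(z_{ij})=\sum_{i\ne j}\nn(x_i)\nn(y_j)
 +2\sum_{i<j}d_id_j-2\sum_{i<j}\la v_i,v_j\ra ,
\]
while \eqref{eq:im} gives
\[
\nn\Bigl(\sum_iv_i\Bigr)=\sum_i\nn(x_i)\nn(y_i)-\sum_id_i^2
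 +2\sum_{i<j}\la v_i,v_j\ra .
\]
The result follows by adding these two equations.
\end{proof}

The first two summands on the right contribute $4\binom m2+3$
squares. As for the third one,
\begin{equation}\label{eq:Q}
\begin{split}
Q_3&=(d_1-d_2-d_3)^2+(d_2-d_3)^2-(d_2+d_3)^2,\\
Q_4&=(d_1-d_2)^2+(d_3-d_4)^2+(a-b)^2-(a+b)^2,
\end{split}
\end{equation}
with $a=d_1+d_2$ and $b=\frac12(d_3+d_4)$.

\begin{remark}
For $m=3$ this is a signed formula of size $[12,12;17,1]$. This size
is due to Zhang and Zhu \cite{ZZ26}, and so is the idea of gluing
quaternionic blocks along an indefinite form in their real parts.
Lemma \ref{le:hermitian} carries out this gluing for any number of
blocks.
\end{remark}

\begin{theorem}\label{th:16}
Over any field of characteristic $\ne2$ there are signed formulas of
sizes $[16,16;30,1]$ and $[14,14;29,1]$.
\end{theorem}

\begin{proof}
For the first one take $m=4$ in Lemma \ref{le:hermitian} and use
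\eqref{eq:Q}. For the second one, restrict $x_4$ to the span of $1$
and $\mathbf i$, and $y_4$ to the span of $\mathbf j$ and
$\mathbf k$. Then $d_4=0$, so $Q_4$ is replaced by $Q_3$.
\end{proof}

The Gram matrix of $Q_m$ has determinant $2^{m-1}(2-m)$. Hence Lemma
\ref{le:hermitian} gives too:

\begin{corollary}\label{co:4m}
Let $k$ be an algebraically closed field of characteristic $\ne 2$.
Then $4m*_k4m\leq 2m^2-m+3$ for any $m\geq 1$. If $m=2$ in $k$, then
$4m*_k4m\leq 2m^2-m+2$.
\end{corollary}


\section{Three copies of a composition algebra}

Let $C$ be any Hurwitz algebra over $k$, and consider the quadratic
space
\[
T=k\oplus C\oplus C\oplus C,\qquad
q(\alpha,x_1,x_2,x_3)=\alpha^2+\nn(x_1)+\nn(x_2)+\nn(x_3).
\]
From now on, the indices $1,2,3$ are taken modulo $3$. For
$x=(\alpha,x_1,x_2,x_3)$ and $y=(\beta,y_1,y_2,y_3)$ in $T$, write
\begin{equation}\label{eq:zi}
\begin{split}
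z_i&=\alpha y_i-\beta x_i
 +x_{i+1}\bullet y_{i+2}-y_{i+1}\bullet x_{i+2}\in C,\\
\omega_i&=x_i\wedge y_i\in\Lambda^2C .
\end{split}
\end{equation}
In characteristic $3$, these expressions describe the inner
derivations of the Jordan algebra of $3\times3$ hermitian matrices
over $C$, as computed by Cunha and Elduque in \cite[Sections 3 and
4]{CE07} (see Section 6). No assumption on the characteristic is
needed for the next identity.

\begin{lemma}\label{le:basic}
For any $x,y\in T$,
\[
q(x)q(y)=\la x,y\ra^2+\sum_{i=1}^3\nn(z_i)+R,
\]
where
\begin{equation}\label{eq:R}
R=\sum_{i=1}^3N(\omega_i)+2\sum_{i=1}^3P(\omega_i,\omega_{i+1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $d_i=\la x_i,y_i\ra$, and split $z_i=z_i'+z_i''$, with
$z_i'=\alpha y_i-\beta x_i$. By the cyclic symmetry of $\varphi$,
\[
\sum_i\la z_i'',y_i\ra
 =\sum_i\varphi(x_{i+1},y_{i+2},y_i)
  -\sum_i\varphi(x_{i+2},y_i,y_{i+1})=0,
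\]
as the second sum is the first one with the index shifted.
Interchanging $x$ and $y$ gives $\sum_i\la z_i'',x_i\ra=0$. Hence
$\sum_i\la z_i',z_i''\ra=0$. Besides,
\[
\nn(z_i')=\alpha^2\nn(y_i)+\beta^2\nn(x_i)-2\alpha\beta d_i,
\]
and, because of \eqref{eq:P},
\[
\nn(z_{i+2}'')=\nn(x_i)\nn(y_{i+1})+\nn(y_i)\nn(x_{i+1})
 -2d_id_{i+1}-2P(\omega_i,\omega_{i+1}).
\]
Thus
\begin{multline*}
q(x)q(y)-\sum_i\nn(z_i)
 =\alpha^2\beta^2+\sum_i\nn(x_i)\nn(y_i)+2\alpha\beta\sum_id_i\\
 +2\sum_id_id_{i+1}+2\sum_iP(\omega_i,\omega_{i+1}).
\end{multline*}
But $\nn(x_i)\nn(y_i)=d_i^2+N(\omega_i)$ by \eqref{eq:N}, so the
right hand side equals $(\alpha\beta+d_1+d_2+d_3)^2+R$, as required.
\end{proof}

Everything is now reduced to writing $R$ with few squares. If
$\dim C=1$, then $R=0$ and Euler's four squares identity is
obtained. For quaternions, nine squares will suffice.

\begin{theorem}\label{th:13}
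Let $C=\bH$ and, for $x,y\in T$, let $u_i=\im(x_i\bar y_i)$ and
$v_i=\im(\bar y_ix_i)$. Then
\begin{multline}\label{eq:13}
q(x)q(y)=\la x,y\ra^2+\nn(z_1)+\nn(z_2)+\nn(z_3)\\
 +\tfrac12\nn(2u_2+v_3)+\tfrac12\nn(u_3+2v_1)-\nn(u_1-v_2).
\end{multline}
In particular, over any field of characteristic $\ne2$ there is a
signed formula of size $[13,13;19,3]$.
\end{theorem}

\begin{proof}
For any $a,b,c,d\in\bH$,
\[
\la a\bullet d,b\bullet c\ra=\la da,cb\ra=\re(da\bar b\bar c)
 =\re(a\bar b\bar cd)=\la a\bar b,\bar dc\ra .
\]
The real parts of $a\bar b$ and $\bar dc$ are $\la a,b\ra$ and
$\la c,d\ra$, so \eqref{eq:P} gives
\[
P(\omega_i,\omega_{i+1})=\la u_i,v_{i+1}\ra .
\]
Also, $\nn(u_i)=\nn(v_i)=N(\omega_i)$ by \eqref{eq:im} and
\eqref{eq:N}. Therefore,
\[
\begin{split}
-\nn(u_1-v_2)&=-N(\omega_1)-N(\omega_2)+2P(\omega_1,\omega_2),\\
\tfrac12\nn(2u_2+v_3)
 &=2N(\omega_2)+\tfrac12N(\omega_3)+2P(\omega_2,\omega_3),\\
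\tfrac12\nn(u_3+2v_1)
 &=\tfrac12N(\omega_3)+2N(\omega_1)+2P(\omega_3,\omega_1).
\end{split}
\]
These three expressions add up to $R$, and \eqref{eq:13} follows
from Lemma \ref{le:basic}.

The first line of \eqref{eq:13} contains $13$ squares. The arguments
of $\nn$ in the second line are pure quaternions, whose norm is a
sum of three squares. Since
\[
\tfrac12\nn(a)+\tfrac12\nn(b)
 =\nn\bigl(\tfrac12(a+b)\bigr)+\nn\bigl(\tfrac12(a-b)\bigr),
\]
this line contributes $6$ positive and $3$ negative squares.
\end{proof}

Theorems \ref{th:16} and \ref{th:13}, together with Lemma
\ref{le:signs}, settle the remaining cases of Adem's conjecture over
the fields considered here:

\begin{corollary}\label{co:Adem}
Let $k$ be a field of characteristic $\ne2$ in which $-1$ is a sum
of two squares, for instance $\bC$ or any field of odd
characteristic. Then $r*_kr$ is strictly smaller than the value in
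\eqref{eq:Adem} for every $r$ with $11\leq r\leq 16$. More
precisely, the bounds in Table \ref{ta:bounds} hold.
\end{corollary}

\begin{table}[h!]
\[
\begin{array}{l|cccccc}
r&11&12&13&14&15&16\\ \hline
\text{conjectured value}&26&26&28&32&32&32\\
\text{$-1$ a sum of two squares in $k$}&19&19&23&31&31&31\\
\text{$-1$ a square in $k$}&18&18&22&30&31&31
\end{array}
\]
\caption{Upper bounds for $r*_kr$. The columns $r=11,12$ follow
from \cite{ZZ26}.}\label{ta:bounds}
\end{table}

\begin{proof}
Apply Lemma \ref{le:signs} to the signed formulas of sizes
$[12,12;17,1]$, $[13,13;19,3]$, $[14,14;29,1]$ and $[16,16;30,1]$.
In the last one both $r=16$ and $n_+=30$ are even. The cases $r=11$
and $r=15$ are obtained by setting variables equal to $0$.
\end{proof}


\section{Triality and characteristic $3$}

In this section $C$ is a Hurwitz algebra of dimension $8$. Its
triality Lie algebra is
\begin{multline*}
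\tri(C)=\{(D_0,D_1,D_2)\in\frso(C)^3:\\
D_0(c\bullet d)=D_1(c)\bullet d+c\bullet D_2(d)\ \ \forall c,d\in C\}.
\end{multline*}
The Principle of Local Triality (see \cite[\S 45]{KMRT}) asserts
that the projection $(D_0,D_1,D_2)\mapsto D_0$ is an isomorphism of
Lie algebras from $\tri(C)$ onto $\frso(C)$. The condition defining
$\tri(C)$ can be written as
\[
\varphi(D_1c,d,e)+\varphi(c,D_2d,e)+\varphi(c,d,D_0e)=0,
\]
so $\tri(C)$ is stable under cyclic permutation of the components.
Hence $\tau:D_0\mapsto D_1$ is an automorphism of
$\frso(C)=\Lambda^2C$, with $\tau^3=1$.

\begin{lemma}\label{le:tau}
The automorphism $\tau$ is an isometry of $N$, and
\[
P(\omega,\omega')=-2\la\tau\omega,\omega'\ra
\]
for any $\omega,\omega'\in\Lambda^2C$.
\end{lemma}

\begin{proof}
Let $a,b\in C$ be orthogonal, and consider the linear maps
\[
D_1(c)=-(b\bullet c)\bullet a,\qquad D_2(d)=-a\bullet(d\bullet b).
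\]
Then $(2a\wedge b,D_1,D_2)\in\tri(C)$. This is the triple denoted by
$t_{a,b}$ in \cite{Eld04,CE07}. Indeed, \eqref{eq:para} shows that
$D_1$ and $D_2$ are skew, and that
\[
\begin{split}
D_1(c)\bullet d
 &=-2\la b,c\bullet d\ra a+(d\bullet a)\bullet(b\bullet c),\\
c\bullet D_2(d)=c\bullet\bigl(b\bullet(d\bullet a)\bigr)
 &=2\la a,c\bullet d\ra b-(d\bullet a)\bullet(b\bullet c),
\end{split}
\]
whose sum is $2(a\wedge b)(c\bullet d)$. Therefore, by \eqref{eq:N}
and \eqref{eq:P},
\[
2\la\tau(a\wedge b),c\wedge d\ra=\la D_1(c),d\ra
 =-\la b\bullet c,a\bullet d\ra=-P(a\wedge b,c\wedge d).
\]
The elements $a\wedge b$ with $\la a,b\ra=0$ span $\Lambda^2C$, so
the second assertion follows.

The Lie algebra $\frso(C)$ is central simple, as the characteristic
is not $2$, so its invariant bilinear forms are proportional. Hence
$N\circ\tau=\mu N$ for some $\mu\in k$. Take $a=1$ and $b$
orthogonal to $1$ with $\nn(b)\ne0$. Then $D_1(c)=-cb$, so
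$D_1^2=-\nn(b)\,\mathrm{id}$ and $N(D_1)=4\nn(b)=N(2a\wedge b)$.
Thus $\mu=1$.
\end{proof}

\begin{theorem}\label{th:25}
Let $C$ be a Hurwitz algebra of dimension $8$. For $x,y\in T$, let
$z_i$ and $\omega_i$ be as in \eqref{eq:zi}, and let
$\eta=\sum_{i=1}^3\tau^{-i}\omega_i$. Then
\begin{equation}\label{eq:25}
q(x)q(y)=\la x,y\ra^2+\sum_{i=1}^3\nn(z_i)-2N(\eta)
 +3\sum_{i=1}^3N(\omega_i).
\end{equation}
In particular, over any field of characteristic $3$ there is a sums
of squares formula of size $[25,25,53]$.
\end{theorem}

\begin{proof}
By Lemma \ref{le:tau}, and since $\tau^3=1$,
\[
N(\eta)=\sum_iN(\omega_i)+2\sum_i\la\tau\omega_i,\omega_{i+1}\ra
 =\sum_iN(\omega_i)-\sum_iP(\omega_i,\omega_{i+1}).
\]
Hence the remainder in \eqref{eq:R} is
$R=-2N(\eta)+3\sum_iN(\omega_i)$, and \eqref{eq:25} follows from
Lemma \ref{le:basic}. In characteristic $3$ it reads
\begin{equation}\label{eq:53}
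q(x)q(y)=\la x,y\ra^2+\nn(z_1)+\nn(z_2)+\nn(z_3)+N(\eta).
\end{equation}
For $C=\bO$, the forms $q$, $\nn$ and $N$ are sums of $25$, $8$ and
$28$ squares (see \eqref{eq:N}), and $1+3\cdot8+28=53$.
\end{proof}

\smallskip

The rest of this section shows that, as long as the natural grading
of \eqref{eq:53} is kept, the last term in \eqref{eq:25} cannot be
avoided by any other choice of the bilinear forms.

\begin{definition}
A composition $f:U\times V\rightarrow W$ is said to be
\emph{$\bZ_2\times\bZ_2$-graded} if $U$, $V$ and $W$ are graded over
$\bZ_2\times\bZ_2$, with pairwise orthogonal homogeneous components,
and $f(U_g,V_h)\subseteq W_{g+h}$ for any $g,h$. It is said to be
\emph{of Albert type} if, in addition, $\dim U_0=\dim V_0=1$ and
$\dim U_g=\dim V_g=\dim W_g=8$ for any $g\ne0$.
\end{definition}

Thus $\dim U=\dim V=25$, while no condition is imposed on
$\dim W_0$. The three nonzero elements of $\bZ_2\times\bZ_2$ will be
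labelled $1,2,3$.

\begin{theorem}\label{th:graded}
Let $k$ be an algebraically closed field of characteristic $\ne2$,
and let $n$ be the least dimension of $W$ for a composition
$f:U\times V\rightarrow W$ of Albert type over $k$. Then:
\begin{enumerate}
\item[(i)] $n=53$ if the characteristic of $k$ is $3$.
\item[(ii)] $60\leq n\leq 74$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Grade $T$ by placing $k$ in degree $0$ and the $i$-th copy of $C$ in
degree $i$. Then $z_i$ is homogeneous of degree $i$, while
$\la x,y\ra$, $\eta$ and $\im(x_i\bar y_i)$ have degree $0$. Hence
\eqref{eq:53} gives $n\leq53$ in characteristic $3$. In general
$N(\omega_i)=\nn\bigl(\im(x_i\bar y_i)\bigr)$ is a sum of $7$
squares, so \eqref{eq:25} gives $n\leq 53+21=74$.

For the lower bounds, let $f$ be any composition of Albert type.
Take $e\in U_0$ and $e'\in V_0$ of norm $1$. The maps
$y\mapsto f(e,y)$ and $x\mapsto-f(x,e')$ are isometries from $V_i$
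and $U_i$ into $W_i$ ($i=1,2,3$), and they are bijective by
dimension count. Use them to identify $U_i$ and $V_i$ with $W_i$, so
that
\begin{equation}\label{eq:units}
f(e,a)=a,\qquad f(a,e')=-a,
\end{equation}
for any $a\in W_i$.

Let $a,b,c$ be elements in the three different spaces $W_i$, in any
order. Equation \eqref{eq:polar} with $(x,y,x',y')$ equal to
$(a,b,e,c)$, and then to $(a,b,c,e')$, gives
\[
\la f(a,b),c\ra=-\la f(a,c),b\ra,\qquad
\la f(a,b),c\ra=-\la f(c,b),a\ra .
\]
That is, $\la f(a,b),c\ra$ is skew-symmetric in $a,b,c$.

Now choose $a_1\in W_1$ and $a_2\in W_2$ of norm $1$, and identify
$W_1$ and $W_2$ with $W_3$ by means of the isometries
$x\mapsto f(x,a_2)$ and $y\mapsto f(a_1,y)$ (Kaplansky's trick).
Then $f:W_1\times W_2\rightarrow W_3$ becomes the product of a
Hurwitz algebra $C$ of dimension $8$, with unity $f(a_1,a_2)$. After
composing these two identifications with the standard involution,
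$\la f(a,b),c\ra=\varphi(a,b,c)$ for $a\in W_1$, $b\in W_2$ and
$c\in W_3$. The skew-symmetry above and the cyclic symmetry of
$\varphi$ then show that
\begin{equation}\label{eq:offdiag}
f(a,b)=a\bullet b=-f(b,a)\qquad
 \text{for $a\in W_i$ and $b\in W_{i+1}$.}
\end{equation}

Let $w=f(e,e')\in W_0$, which has norm $1$, and denote by
$f_i:C\times C\rightarrow W_0$ the restriction of $f$ to
$U_i\times V_i$. Equations \eqref{eq:polar}, \eqref{eq:units} and
\eqref{eq:offdiag} give
\[
\la w,f_i(a,b)\ra=\la a,b\ra,\qquad
\la f_i(a,b),f_{i+1}(c,d)\ra=\la a\bullet d,b\bullet c\ra .
\]
Let $W'$ be the orthogonal complement of $w$ in $W_0$, so that
$\dim W=25+\dim W'$, and consider the linear maps
\[
\begin{aligned}
g_i&:C\otimes C\rightarrow W',
 &g_i(a\otimes b)&=f_i(a,b)-\la a,b\ra w,\\
\pi_i&:C\otimes C\rightarrow\Lambda^2C,
 &\pi_i(a\otimes b)&=\tau^{-i}(a\wedge b).
\end{aligned}
\]
Then $\la g_i(a\otimes b),g_{i+1}(c\otimes d)\ra
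=P(a\wedge b,c\wedge d)$, and hence, by Lemma \ref{le:tau},
\begin{equation}\label{eq:cross}
\la g_i(t),g_j(t')\ra=-2\la\pi_i(t),\pi_j(t')\ra
\end{equation}
for any $t,t'\in C\otimes C$ and $i\ne j$.

Take an orthonormal basis $\epsilon_1,\ldots,\epsilon_{28}$ of
$\Lambda^2C$, and elements $t_l,t_l'\in C\otimes C$ with
$\pi_2(t_l)=\pi_3(t_l')=\epsilon_l$. Let $p_l=g_2(t_l)$ and
$p_l'=g_3(t_l')$. By \eqref{eq:cross},
\begin{equation}\label{eq:dual}
\la p_l,p_m'\ra=-2\delta_{lm},
\end{equation}
so the $p_l$'s are linearly independent. Thus $\dim W'\geq28$ and
$\dim W\geq 53$, which finishes the proof of (i).

Finally, for $b$ in the seven dimensional subspace $1^\perp$ of $C$,
let
\[
h(b)=g_1(1\otimes b)
 -\sum_{l=1}^{28}\la\pi_1(1\otimes b),\epsilon_l\ra\,p_l\in W'.
\]
Equations \eqref{eq:cross} and \eqref{eq:dual} show that $h(b)$ is
orthogonal to all the $p_m'$'s. Therefore the image of $h$ meets the
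span of the $p_l$'s trivially. On the other hand, for
$b,d\in1^\perp$, $g_1(1\otimes b)=f_1(1,b)$ and
$\la f_1(1,b),f_1(1,d)\ra=\la b,d\ra$ by \eqref{eq:polar}, so
\[
\begin{split}
\la h(b),g_1(1\otimes d)\ra
 &=\la b,d\ra+2\la\pi_1(1\otimes b),\pi_1(1\otimes d)\ra\\
 &=\la b,d\ra+2\la1\wedge b,1\wedge d\ra=3\la b,d\ra .
\end{split}
\]
If the characteristic is not $3$, this shows that $h$ is one-to-one.
Hence $\dim W'\geq28+7$ and $\dim W\geq60$.
\end{proof}


\section{Final remarks}

Formula \eqref{eq:53} has a Jordan theoretic meaning, which has not
been needed in the proofs. Let the characteristic be $3$, let $J$ be
the Jordan algebra of $3\times3$ hermitian matrices over $C$, and
let $J_0$ be its subspace of trace zero elements, which contains
$1$. Elduque \cite{Eld06} showed that $J_0/k1$ is an orthogonal
triple system, whose inner derivations are induced by the
commutators $[L_x,L_y]$ of multiplication operators of $J$. The
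formulas in \cite[Sections 3 and 4]{CE07} identify $J_0/k1$ with $T$
in such a way that $z_1$, $z_2$, $z_3$ and $\eta$ are, up to
normalization, the four homogeneous components of $[L_x,L_y]$. For
the Albert algebra, the composition in \eqref{eq:53} is then
\[
J_0/k1\times J_0/k1\longrightarrow k\oplus{\mathfrak f}_4,\qquad
(x,y)\mapsto\bigl(\la x,y\ra,[L_x,L_y]\bigr),
\]
and $53=1+\dim{\mathfrak f}_4$. Likewise,
$22=1+\dim\mathfrak{sp}_6$. Theorem \ref{th:13} shows that this
second size survives outside characteristic $3$, although the
quotient $J_0/k1$ no longer makes sense.

\smallskip

The bounds in Corollary \ref{co:Adem} are not claimed to be optimal.
Over $\bC$, the lower bounds that come from nonsingular real
bilinear maps (see \cite[Chapters 12 and 14]{Sha00}) leave
\[
19\leq 13*_\bC13\leq22,\qquad 23\leq16*_\bC16\leq31 .
\]

Theorem \ref{th:graded} concerns compositions of Albert type only,
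and it does not exclude other formulas of size $[25,25,53]$ over
$\bC$. In characteristic $0$, the results above give just
$24*_\bC24\leq69$ (Corollary \ref{co:4m}) and $25*_\bC25\leq74$. A
proof of $25*_\bC25>53$ would show that $3$ is an exceptional prime
in Lynn's theorem for this size.


\end{document}
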